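\documentclass[reqno,11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\st}{{*}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Cat}{\mathrm{Cat}}

\title{Gray codes with prescribed ends and prescribed length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $0\le k<l\le n$, let $Q_{n,[k,l]}$ be the subgraph of the $n$-cube induced by the bitstrings with at least $k$ and at most $l$ many 1s.
Gregor and M\"utze asked whether this graph has a cycle through all vertices of its smaller partition class, and a cyclic enumeration with as few bitflips as the class sizes permit.
They reduced both questions to the central levels problem, which was later solved by Gregor, Mi\v{c}ka and M\"utze.
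We determine, for all $n,k,l$ and every pair of vertices, the set of lengths of all paths between them.
Every length allowed by distance, parity and class sizes occurs, except that two levels contain no 4-cycle, and except for one length in each of three graphs with at most ten vertices.
We also obtain optimal enumerations with any prescribed first and last vertex, the 6-cycle being the only exception.
In particular, all central levels graphs other than the 6-cycle are Hamilton-laceable, and every middle levels graph has cycles of all even lengths from 6 up to its number of vertices.
\end{abstract}

\maketitle

\section{Introduction}

A Gray code lists combinatorial objects so that each one arises from its predecessor by a small change; see the survey~\cite{survey}.
When such a listing is one part of a larger one, it usually has to start and end at given objects, and it may have to be of a given length.
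This paper settles when these requirements can be met for the subsets of an $n$-element set whose size lies in a given interval.

We encode sets as bitstrings.
The \emph{cube} $Q_n$ is the graph on $\{0,1\}^n$ in which $x$ and $y$ are adjacent if their Hamming distance $d(x,y)$ is~1.
The \emph{weight} of a bitstring is its number of 1s, and \emph{level $i$} consists of the bitstrings of weight~$i$.
The levels $k,\ldots,l$ induce the graph $Q_{n,[k,l]}$.
For $k<l$, the distance between $x$ and $y$ in this graph equals $d(x,y)$.
The graph $M_m:=Q_{2m+1,[m,m+1]}$ is the \emph{middle levels graph}.

\begin{theorem}[\cite{mlc}]
\label{thm:mlc}
The graph $M_m$ is Hamiltonian for every $m\ge 1$.
\end{theorem}

In general, $G=Q_{n,[k,l]}$ is bipartite, with partition classes $A$ and $B$ where $|A|\le|B|$.
Put $v(G):=|A|+|B|$ and $\delta(G):=|B|-|A|$.
Gregor and M\"utze~\cite{GM} call a cycle \emph{saturating} if it has length $v(G)-\delta(G)$, and they call a cyclic enumeration of all vertices \emph{tight} if it flips $v(G)+\delta(G)$ bits in total.
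Both values are best possible.
Their main theorems provide such cycles and enumerations for many intervals.
They provide them for all remaining intervals under the assumption that the \emph{central levels graphs} $Q_{2m+1,[m-c,m+1+c]}$ are Hamiltonian.
Gregor, Mi\v{c}ka and M\"utze~\cite{central} proved this assumption, which gives the following result.

\begin{theorem}[\cite{GM,central,MS}]
\label{thm:known}
For $0\le k<l\le n$, the graph $Q_{n,[k,l]}$ has a tight cyclic enumeration, and unless it is a star, it has a saturating cycle.
\end{theorem}

A bipartite graph is \emph{Hamilton-laceable} if any two vertices from different classes are the ends of a Hamilton path.
Gregor, Merino and M\"utze strengthened Theorem~\ref{thm:mlc} in this direction.

\begin{theorem}[\cite{star}]
\label{thm:lace}
The graph $M_m$ is Hamilton-laceable for every $m\ge 2$.
\end{theorem}

To formulate a common strengthening of these theorems, let $x\ne y$ be vertices of $G$, let $b\in\{0,1,2\}$ be the number of them that lie in $B$, and define
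\begin{equation}
\label{eq:mu}
\mu_G(x,y):=|\delta(G)+1-b|.
\end{equation}
If $\delta(G)=0$, this does not depend on which class is called~$B$.
An $x$--$y$ path has $b-1$ more vertices in $B$ than in $A$, so it omits at least $\mu_G(x,y)$ vertices.
Its length $\lambda$, the number of its edges, therefore satisfies
\begin{equation}
\label{eq:feasible}
d(x,y)\le\lambda\le v(G)-1-\mu_G(x,y),\qquad \lambda\equiv d(x,y)\pmod 2 .
\end{equation}
We call such integers $\lambda$ \emph{feasible}. The upper bound in~\eqref{eq:feasible} is itself feasible.

\begin{question}
\label{q:path}
Which feasible lengths are attained by an $x$--$y$ path in $Q_{n,[k,l]}$?
\end{question}

Next consider a listing of all vertices of $G$, each exactly once, that starts at $x$ and ends at~$y$.
The number of steps within $B$ minus the number of steps within $A$ is $\delta(G)+1-b$, and each of these steps flips at least two bits.
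Hence at least $v(G)-1+\mu_G(x,y)$ bits are flipped in total.
In the case of equality we speak of a \emph{tight enumeration from $x$ to $y$}.

\begin{question}
\label{q:enum}
For which $x$ and $y$ does $Q_{n,[k,l]}$ have a tight enumeration from $x$ to $y$?
\end{question}

\subsection{Our results}

We answer both questions for all values of the parameters.

\begin{theorem}
\label{thm:path}
Let $0\le k<l\le n$, and let $x\neq y$ be vertices of $Q_{n,[k,l]}$.
There is an $x$--$y$ path of length $\lambda$ in $Q_{n,[k,l]}$ if and only if $\lambda$ is feasible and neither of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $l=k+1$, $d(x,y)=1$ and $\lambda=3$;
\item $l=k+1$, $d(x,y)=n\in\{3,4\}$ and $\lambda=n+2$.
\end{enumerate}
\end{theorem}

Exception~(i) says that two levels contain no 4-cycle.
Exception~(ii) concerns only complementary vertices in $Q_{3,[1,2]}$, $Q_{4,[1,2]}$ and $Q_{4,[2,3]}$.

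\begin{theorem}
\label{thm:enum}
Let $0\le k<l\le n$, and let $x\neq y$ be vertices of $Q_{n,[k,l]}$.
There is a tight enumeration from $x$ to $y$, unless $x$ and $y$ are opposite vertices of the 6-cycle $Q_{3,[1,2]}$.
\end{theorem}

Theorem~\ref{thm:known} follows by taking $x$ and $y$ adjacent and $\lambda$ as large as possible.
We single out two further consequences of Theorem~\ref{thm:path}.
The first extends Theorem~\ref{thm:lace} from two levels to any number of central levels.

\begin{corollary}
For $0\le c\le m$ and $(m,c)\ne(1,0)$, the graph $Q_{2m+1,[m-c,m+1+c]}$ is Hamilton-laceable.
\end{corollary}

\begin{corollary}
Every edge of $G=Q_{n,[k,l]}$ lies on a cycle of each even length from $g$ to $v(G)-\delta(G)$, where $g=6$ if $l=k+1$ and $g=4$ if $l\ge k+2$.
\end{corollary}

The only Hamiltonicity result we rely on is the construction in M\"utze's short proof~\cite{book} of Theorem~\ref{thm:mlc}.
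In particular, we use neither Theorem~\ref{thm:known} nor Theorem~\ref{thm:lace}.
The proofs are constructive, but we make no claims about running time.
Unlike in~\cite{GM}, the distance-2 steps of our enumerations may change the level.
With prescribed ends this is unavoidable, as $x=01$ and $y=10$ in $Q_2$ show.

\subsection{Related work}

For the entire cube, Theorem~\ref{thm:path} is due to Li, Tsai, Tan and Hsu~\cite{LTTH}, and the cases $k\le1$, $l\ge n-1$ overlap with the literature on cubes with faulty vertices.
For $k=l$, tight enumerations with prescribed ends exist because Johnson graphs are Hamilton-connected~\cite{Als}.
Earlier cases of the central levels problem were solved in~\cite{GS,four}, among others.

Several of our tools have predecessors.
Splitting along a coordinate is the method of~\cite{MS,GM} for unbalanced intervals.
The proof of Theorem~\ref{thm:lace} modifies the same kind of cycle factor as our Section~\ref{sec:middle}.
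The chains of Greene and Kleitman~\cite{GK} and gluing along 4-cycles are also central in~\cite{central}.
Our parent relation between chains resembles the one in~\cite{GKS}, and using an edge coloring to keep gluing operations apart is familiar from Cartesian products~\cite{BP}.
The main new step is Lemma~\ref{lem:K}: a central levels graph remains Hamiltonian after deleting a copy of the central levels graph with two fewer coordinates and two fewer levels.

\subsection{Outline of this paper}

Call $Q_{n,[k,l]}$ \emph{central} if $n$ is odd, $k\ge1$ and $k+l=n$.
Section~\ref{sec:split} provides the induction step for graphs that are not central, and for all but the longest paths in central graphs.
The longest paths are treated in Section~\ref{sec:middle} for two levels and in Section~\ref{sec:central} for four or more levels.
Section~\ref{sec:proofs} completes the proofs of both theorems.

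\section{Splitting the cube}
\label{sec:split}

Permuting coordinates is an automorphism of $G=Q_{n,[k,l]}$, and complementing all bits maps $G$ to $Q_{n,[n-l,n-k]}$.
We may therefore assume that $k+l\le n$.
Fixing the last bit to 0 or 1 splits $G$ into copies of the \emph{halves}
\[
G_0:=Q_{n-1,[k,\min(l,n-1)]},\qquad G_1:=Q_{n-1,[\max(k-1,0),l-1]}.
\]
They are joined by the edges $(z0,z1)$ for which the weight of $z$ is in $[k,l-1]$.
We set $\binom{n}{i}:=0$ for $i<0$ or $i>n$, and
\[
\Delta:=\binom{n-2}{k-1}-\binom{n-2}{k-2}.
\]
For $G=M_m$, this is the Catalan number $\Cat_m$.

\begin{lemma}
\label{lem:split}
Let $n\ge3$ and $k+l\le n$. Suppose that $l-k\ge2$, or that $l=k+1$, $k\ge1$ and $n\ge4$.
Let $x\ne y$ be vertices of $G$.
After permuting coordinates and possibly swapping $x$ and $y$, we have $x=x'0$ and $y=y'1$, and there is a bitstring $z\notin\{x',y'\}$ with weight in $[k,l-1]$ such that
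\[
d_0:=d(x',z),\quad d_1:=d(z,y'),\quad \mu_0:=\mu_{G_0}(x',z),\quad \mu_1:=\mu_{G_1}(z,y')
\]
have the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $l=k+1$ and $d(x,y)=1$, then $d_0=d_1=2$. Otherwise $d_0+d_1+1\le d(x,y)+2$.
\item If $l=k+1$, then one of $d_0,d_1$ equals 2, and for $n\le5$ both are at most 2.
\item If $G$ is not central, then $\mu_0+\mu_1=\mu_G(x,y)$.
\item If $G$ is central, then $\mu_0+\mu_1\le2\Delta+1$, and for $l=k+1$ even $\mu_0+\mu_1\le2\Delta-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $l-k\ge2$, and split along any coordinate in which $x$ and $y$ differ.
Let $i$ be the weight of $x'$.
The number of neighbors of $x'$ with weight in $[k,l-1]$ is $n-1-k\ge2$ if $i=k$, it is $n-1$ if $k<i<l-1$, and it is $i$ if $i\ge l-1$.
So we can choose such a neighbor $z\ne y'$, unless $l=2$, $i=1$ and $y'=0^{n-1}$.
In that case we let $z\ne x'$ be any bitstring of weight~1.
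As $z$ is adjacent to $x'$ or to $y'$, property~(a) holds.

Now let $l=k+1$.
If $x$ and $y$ are on different levels, split along a coordinate in which the lower one has a 0 and the upper one has a~1.
Otherwise split along any coordinate in which they differ.
In both cases at least one of $x',y'$ has weight $k$.
If $d(x',y')\ge3$, take a shortest $x'$--$y'$ path that stays within two levels, and let $z$ be its vertex at distance 2 from an end of weight~$k$.
If $d(x',y')=1$, the end whose weight is not $k$ has a second neighbor $z$ on level~$k$.
If $d(x',y')\in\{0,2\}$, a common lower neighbor of $x'$ and $y'$ has $n-k\ge3$ upper neighbors, and we let $z\notin\{x',y'\}$ be one of them.
These choices satisfy (a) and~(b).

Since $k+l\le n$, we may take $B$ to be the class that contains level~$l$.
Summing alternating binomial coefficients, the surplus of $B$ over $A$ in the two halves is
\[
\delta_0=\binom{n-2}{l}+(-1)^{l-k}\binom{n-2}{k-1},\qquad
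\delta_1=\binom{n-2}{l-1}+(-1)^{l-k}\binom{n-2}{k-2}.
\]
Put $\nu_0:=\delta_0+1-|\{x,z0\}\cap B|$ and $\nu_1:=\delta_1+1-|\{z1,y\}\cap B|$, so that $\mu_i=|\nu_i|$.
Exactly one of $z0,z1$ lies in $B$, and hence $\mu_G(x,y)=|\nu_0+\nu_1|$.

If $G=Q_n$, then $\delta_0=0$ and $z$ is adjacent to $x'$, so $\nu_0=0$.
For any other graph that is not central we have $l\le n-1$, and $l-k$ is even or $k+l\le n-1$.
This gives $\delta_0\ge0$ and $\delta_1\ge1$, so $\nu_1\ge0$.
Moreover, $z$ is adjacent to $x'$ or has weight $l-1$.
Thus $x$ and $z0$ are not both in $B$, and $\nu_0\ge0$.
This proves~(c).

If $G$ is central, then $\delta_1=-\delta_0=\Delta\ge1$.
For $l-k\ge3$ the vertices $z$ and $x'$ are adjacent, so $\mu_0=\Delta$ and $\mu_1\le\Delta+1$.
For $l=k+1$, level $k$ is the larger class of both halves.
It contains $z$ and at least one of $x',y'$, so one of $\mu_0,\mu_1$ is $\Delta-1$ and the other is at most~$\Delta$.
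\end{proof}

\section{Trimming the middle levels cycle}
\label{sec:middle}

\subsection{The cycle $C_m$}

Let $D$ be the set of \emph{Dyck words}, by which we mean bitstrings with equally many 0s and 1s in which no prefix has more 1s than 0s.
This includes the empty word~$\eps$.
There are $\Cat_m$ Dyck words of length $2m$.
Each nonempty Dyck word can be written uniquely as $0u1v$, and also uniquely as $u'0v'1$, with $u,v,u',v'\in D$.
We denote an edge of the cube by a string with one symbol $\st$ at the flipped position.
The cyclic shift by one position to the right is denoted by~$\sigma$.

Let $m\ge1$ and $n=2m+1$.
For $u,v\in D$, an edge of $M_m$ has \emph{type 0} if it has the form $\sigma^s(u\st)$, and \emph{type 1} if it has the form $\sigma^s(0u\st v1)$.
We call $s\in\mathbb Z_n$ its \emph{shift}.

\begin{lemma}[\cite{book}]
\label{lem:book}
These representations are unique, and the edges of the two types form two disjoint perfect matchings of $M_m$.
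There is a Hamilton cycle $C_m$ in $M_m$ that contains all edges of both types, except possibly some of the edges
\begin{equation}
\label{eq:removed}
01u\st v10,\qquad \st0u1v10,\qquad 1\st u0v10,\qquad\text{where } u,v\in D,\ (u,v)\ne((01)^{m-2},\eps).
\end{equation}
\end{lemma}

This is the cycle constructed in~\cite{book}, with all bits complemented and shifted by one position to the left.
The edges~\eqref{eq:removed} are those removed by the gluing cycle denoted there by $G(110u0v)$.
The excluded pair belongs to the star.
Its gluing cycle is not needed, because that proof transforms every tree towards the star.

The first two edges in~\eqref{eq:removed} have type~1 and shift $-1$, and the third has type~0 and shift~2.
All three end with 10.
The edges $u\st v$ have type 0, the edges $10u\st$ have type 1, and none of them ends with 10. Therefore
\begin{equation}
\label{eq:kept}
C_m\text{ contains all edges $u\st v$ and $10u\st$ of $M_m$ with $u,v\in D$.}
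\end{equation}

\subsection{Long paths between any two vertices}

\begin{lemma}
\label{lem:middle}
Let $m\ge2$, let $x\ne y$ be vertices of $M_m$, and let $0\le j\le2\Cat_m-3$ be such that $d(x,y)+j$ is odd.
Then there is an $x$--$y$ path in $M_m$ that omits exactly $j$ vertices.
\end{lemma}

\begin{proof}
Coordinate permutations and complementation act transitively on the pairs of vertices at any given distance.
So it suffices to find a path whose ends have distance $d(x,y)$.

\emph{Detours.}
For $v\in D$ of length $2m-2$ and $s\in\mathbb Z_n$, we call the path
\[
J(v,s):=\sigma^s(001v,\ 101v,\ 100v,\ 110v,\ 010v,\ 011v)
\]
a \emph{detour}.
Its edges have the types $0,1,0,1,0$ and the shifts $s+1,s+1,s+2,s+2,s+3$.
Its ends are adjacent.
If a path or cycle contains a detour, we can thus \emph{trim} the detour, that is, replace it by a single edge. This releases four vertices.

The edges of type 0 in $J(v,s)$ cover its vertices, and they are shifts of $01v\st$, $0v1\st$ and $v01\st$.
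The word $0v1$ starts with 00 and ends with 11.
Hence two distinct detours $J(v,s)$ and $J(v',s')$ can share a vertex only if, up to exchanging them,
\begin{equation}
\label{eq:overlap}
s'=s+2\quad\text{and}\quad v01=01v'.
\end{equation}

Let $z_0:=1(01)^m$, and for $1\le i\le n$ let $z_i$ arise from $z_0$ by flipping the first $i$ bits.
For $0\le i\le m-1$ we have
\[
J_i:=J((01)^{m-1},2i)=(z_{2i+1},z_{2i},\alpha_i,\beta_i,z_{2i+3},z_{2i+2}),
\]
where $\alpha_i:=(01)^i100(01)^{m-1-i}$ and $\beta_i:=(01)^i110(01)^{m-1-i}$ have distance $2i+1$ and $2i+2$ from $z_0$.
The only edge of these detours that ends with 10 is $(01)^{m-1}\st10$, and it is not among the edges~\eqref{eq:removed}.
So $C_m$ contains $J_0,\ldots,J_{m-1}$.

\emph{Moving an end vertex.}
For odd $e\le n$, an \emph{$(e,j)$-path} is a path from $z_0$ to $z_e$ that omits exactly $j$ vertices and contains $J_i$ for all $(e+1)/2\le i\le m-1$.
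If $e\ge3$, we also require that its penultimate vertex has distance $e-1$ from $z_0$.

If $e+4\le n$, an $(e,j)$-path yields an $(e+4,j)$-path.
Indeed, trim $J_i$ for $i=(e+1)/2$, and append the released vertices $z_{e+1},\alpha_i,\beta_i,z_{e+4}$ after~$z_e$.
We apply this step repeatedly to the following four paths.
\begin{itemize}[leftmargin=7mm]
\item Deleting the edge $(z_0,z_1)$ from $C_m$ gives a $(1,0)$-path.
\item Deleting the vertices $\alpha_0,\beta_0$ from $C_m$ gives a $(3,2)$-path. It ends with $z_4,z_5,\beta_1,\alpha_1,z_2,z_3$.
\item Replacing this ending by $z_4,z_3,z_2,\alpha_1,\beta_1,z_5$ gives a $(5,2)$-path.
\item Let $m\ge3$ and $u:=(01)^{m-2}$.
Put $x_0:=10011u$ and $(x_1,\ldots,x_6):=J(0u1,1)$, so $x_1=10010u$ and $x_5=10100u$.
The edge $(x_0,x_1)$ has type 1 and all $x_i$ end with 1, so $(x_0,\ldots,x_6)$ is a subpath of $C_m$.
By~\eqref{eq:overlap}, $J(0u1,1)$ meets no other detour.
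Moreover, $x_5$ is adjacent to $z_0=10101u$, and $x_0$ is adjacent to $\alpha_0=10001u$.
Trim $J_0$ in $C_m$, and let $R$ be the path from $x_6$ to $x_0$ on the resulting cycle that avoids $x_1,\ldots,x_5$.
Then $(z_0,x_5,x_4,x_3,x_2,x_1,R,\alpha_0,\beta_0,z_3)$ is a $(3,0)$-path.
\end{itemize}

\emph{The case $m=2$.}
Here $j\le1$.
The $(1,0)$-path and the $(5,0)$-path settle the distances 1 and 5, and deleting their last vertices settles the distances 2 and~4.
Replacing the edge $(z_2,\alpha_1)$ of the $(1,0)$-path by $(z_2,z_1)$ gives a Hamilton path from $z_0$ to $\alpha_1$, which settles distance~3.

\emph{The case $m\ge3$.}
We have an $(e,0)$-path for all odd $e\le n$, and an $(e,2)$-path for all odd $e$ with $3\le e\le n$.
Deleting the last vertex of these paths for $e\ge3$ settles all even distances with $j\in\{1,3\}$.
Deleting the last two vertices of the $(3,0)$-path settles distance 1 with $j=2$.
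This proves the lemma for $j\le3$.

Finally, consider the $2(\Cat_{m-1}-1)$ detours $J(v,s)$ with $v\ne(01)^{m-1}$ and $s\in\{2,3\}$.
As $n\ge7$, they have no edge of type~1 and shift $-1$, and none of type~0 and shift~2, so they lie on~$C_m$.
By~\eqref{eq:overlap} they are disjoint from each other, from all $J_i$, and from $J(0u1,1)$.
Hence they are contained in every path constructed above.
From $\Cat_m<4\Cat_{m-1}$ we get $j\le8\Cat_{m-1}-5$, that is, $\lfloor j/4\rfloor\le2(\Cat_{m-1}-1)$.
We take the path that omits $j\bmod4$ vertices and trim $\lfloor j/4\rfloor$ of these detours.
\end{proof}

\section{Gluing in the central levels}
\label{sec:central}

In this section $G=Q_{n,[k,l]}$ is central and $t:=l-k\ge3$.
Thus $t$ is odd, $k\ge1$ and $n=2k+t$.
The \emph{height} $h(x)$ of a bitstring is its number of 1s minus its number of 0s, so $G$ is given by $|h(x)|\le t$.
The central graph
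\[
G':=Q_{n-2,[k,l-2]}
\]
is given by $|h(x)|\le t-2$.
Prefixing its vertices with 11 yields a subgraph $11G'$ of $G$.
Let $K$ be obtained from $G$ by deleting the vertices of $11G'$.
We will show that $K$ is Hamiltonian, and use this to lift paths from $G'$ to~$G$.

\subsection{Chains and blocks}

Following~\cite{GK}, read the 0s of a bitstring as opening brackets and the 1s as closing brackets, and match them in the usual way.
All unmatched 1s precede all unmatched 0s.
Replacing the unmatched bits by stars gives a string
\[
E=v_0\st v_1\st\cdots\st v_s,\qquad v_0,\ldots,v_s\in D,
\]
which we call a \emph{chain} of \emph{length} $s$ with \emph{valleys} $v_0,\ldots,v_s$.
We also write $E=(v_0,\ldots,v_s)$.
For $0\le i\le s$, let $E_i$ be the vertex obtained by setting the first $i$ stars to 1 and the others to~0. It has height $2i-s$.
The paths $(E_0,\ldots,E_s)$ partition the vertices of the cube.
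The \emph{$j$th edge} of $E$ is $(E_{j-1},E_j)$, and we call it odd or even according to the parity of~$j$.
The $(p+1)$st edge of a chain of length $p+q+1$ is called a \emph{$(p,q)$-edge}.

A \emph{$(p,q)$-block} is a copy of a middle levels graph of the form
\begin{equation}
\label{eq:block}
P=wM_rw',\qquad w=u_11u_21\cdots u_p1,\qquad w'=0u_{p+1}\cdots0u_{p+q},
\end{equation}
where $r\ge0$ and all $u_i$ are in $D$.
Its \emph{Dyck edges} are the edges $wa\st bw'$ with $a,b\in D$.

\begin{lemma}
\label{lem:blocks}
In any cube, the $(p,q)$-blocks partition the set of vertices that have height $p-q\pm1$ and lie on a chain of length at least $p+q+1$.
Their Dyck edges are exactly the $(p,q)$-edges.
\end{lemma}

\begin{proof}
Suppose that such a vertex has $i$ unmatched 1s and $j$ unmatched 0s.
From $i-j=p-q\pm1$ and $i+j\ge p+q+1$ we get $i\ge p$ and $j\ge q$.
Cut off the shortest prefix containing $p$ unmatched 1s and the shortest suffix containing $q$ unmatched 0s.
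They have the form of $w$ and $w'$, and the rest has height $\pm1$, so it is a vertex of some $M_r$.

Conversely, in a vertex $wyw'$ of a block, the $p+q$ bits displayed in~\eqref{eq:block} are unmatched, and so is at least one bit of~$y$.
Hence its chain has length at least $p+q+1$, and the vertex determines $w$ and $w'$.
The second claim is immediate from the definitions.
\end{proof}

The graph $M_0$ is a single edge.
We regard a doubled edge as a cycle of length~2, and we let $C_0$ be the doubled edge $M_0$.
Then every block~\eqref{eq:block} has the Hamilton cycle $C(P):=wC_rw'$, which contains all its Dyck edges by~\eqref{eq:kept}.

Two edges are \emph{parallel} if they are opposite edges of a 4-cycle.
For a block~\eqref{eq:block} with $p\ge2$ we define the parallel edges
\[
e_P:=w\st(01)^rw',\qquad e_P^-:=u_11\cdots u_{p-2}1\;u_{p-1}0u_p1\,\st\,(01)^rw'.
\]
The edge $e_P$ is a $(p,q)$-edge, and the valley before its star is empty.
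The edge $e_P^-$ is a $(p-2,q)$-edge, and the valley before its star is nonempty.
This valley determines $u_{p-1}$ and $u_p$, so the map $P\mapsto e_P^-$ is injective.

\subsection{A Hamilton cycle in $K$}

From now on all chains are chains of $Q_{n-2}$, so their lengths are odd.
A chain is \emph{short} if its length is at most $t-2$, and \emph{critical} if its length equals $t-2$.
A critical chain has exactly one vertex on each level of~$G'$.
Since $k\ge1$, every short chain has a nonempty valley.

\begin{lemma}
\label{lem:K}
Let $E^\circ$ be the critical chain $(0^k1^k,\eps,\ldots,\eps)$.
The graph $K$ has a Hamilton cycle that contains the edge $01e$ for every odd edge $e$ of $E^\circ$, and at least one of the edges $\st0y$ and $0\st y$ for every vertex $y$ of $E^\circ$.
\end{lemma}

\begin{proof}
We partition the vertices of $K$ into cycles, allowing doubled edges, and we specify \emph{connectors}, which are pairs of parallel edges on these cycles.
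Each edge will be used by at most one connector, where the two copies of a doubled edge count separately.
If the edges of a connector lie on different cycles, then replacing them by the other two edges of their 4-cycle glues the two cycles to one.
So if the connectors join all cycles into one component, gluing along a spanning tree gives a Hamilton cycle. This cycle retains all edges not used by a connector.

\medskip
\emph{Step 1: The cycles.}
We use three families of blocks:
\begin{itemize}[leftmargin=7mm]
\item $\cP$ consists of the $(p,q)$-blocks of $Q_{n-2}$ with $p+q=t-1$ and even $p\ge2$;
\item $\cP'$ consists of the $(p,q)$-blocks of $Q_{n-2}$ with $p+q=t+1$ and even $p\ge4$;
\item $\cP''$ consists of the $(0,t-1)$-blocks $M_rw'$ of $Q_n$ with $r\ge1$.
\end{itemize}
The \emph{base edges} are the odd edges of the short chains and the edges $e_P$ for $P\in\cP$.
To each base edge $e=(y,y')$ we assign a path $\Pi$ from $y$ to $y'$.
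For an edge of a short chain, $\Pi$ is $e$ itself.
For $e=e_P$, it is the Hamilton path of $P$ obtained from $C(P)$ by deleting (one copy of) $e_P$.
Let $Z(e)$ be the cycle formed by the paths $01\Pi$ and $10\Pi$ and the vertices $00y$ and $00y'$.
It contains the two \emph{rungs} $\st0y$ and $0\st y$ at $y$, and likewise two rungs at~$y'$.
Our cycles are:
\begin{enumerate}[label=(\Alph*),leftmargin=9mm]
\item $Z(e)$ for every base edge $e$;
\item the doubled edge $00f$ for every Dyck edge $f\ne e_P$ of a block $P\in\cP$;
\item $00C(P)$ for every $P\in\cP'$;
\item $C(P)$ for every $P\in\cP''$.
\end{enumerate}

All of them lie in $K$.
To see that they partition its vertices, consider a vertex $\gamma y$ of $K$, where $\gamma$ has two bits and $y$ lies on a chain of length~$s$.
This vertex is in a block of $\cP''$ if and only if $h(\gamma y)\in\{-t,-t+2\}$ and $y$ has at least $t-1$ unmatched 0s.
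The second condition means that $s-h(y)\ge2t-2$.
Using Lemma~\ref{lem:blocks} and $s\ge|h(y)|$, we obtain the following complete list of cases. In each case exactly one cycle contains the vertex.
\[
\begin{array}{l|l|l|l}
\gamma & s & h(y) & \text{cycle}\\ \hline
00,01,10 & s\le t-2 & \text{any} & \text{(A), from a short chain}\\
11 & s\ge t & -t-2,\,-t & \text{(D)}\\
01,10 & s\ge t & -t,\,-t+2 & \text{(D)}\\
01,10 & s\ge t & -t+4,\ldots,t & \text{(A), from a block}\\
00 & s=t & -t+2 & \text{(D)}\\
00 & s=t & -t+4,\ldots,t & \text{(A), from a block, or (B)}\\
00 & s\ge t+2 & -t+2,\,-t+4 & \text{(D)}\\
00 & s\ge t+2 & -t+6,\ldots,t+2 & \text{(C)}
\end{array}
\]

\medskip
\emph{Step 2: Connectors for the cycles (B), (C) and (D).}
For each cycle $00f$ in (B) we take the connector $\{00f,10f\}$, which joins it to $Z(e_P)$.

For each $P\in\cP'$ we take the connector $\{00e_P,00e_P^-\}$.
Here $e_P^-$ is a Dyck edge of a block in $\cP$, with a nonempty valley before its star, so $00e_P^-$ is a cycle in~(B).
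This connector uses the second copy of that doubled edge, and different blocks $P$ use different doubled edges.

Now consider a critical chain with $v_1\ne\eps$.
Write its first edge as $e=v_0\st v_1w$, where $w=0v_2\cdots0v_{t-2}$, and write $v_1=0a1b=a'0b'1$ with $a,b,a',b'\in D$.
We take the two connectors
\begin{equation}
\label{eq:bottom}
\{10e,\ 10v_0\st\,0a0bw\}\qquad\text{and}\qquad\{01e,\ 01v_0\st a'\,0b'0w\}.
\end{equation}
By~\eqref{eq:kept}, their second edges lie on the cycles (D) with the suffixes $w'=0a0bw$ and $w'=0b'0w$, respectively.
Each of these second edges determines the chain, so none is used twice.
Every block in $\cP''$ occurs in a connector of the first kind.

Each cycle in (B), (C) or (D) is now joined to a cycle in~(A).

\medskip
\emph{Step 3: Connectors for short chains that are not critical.}
Write such a chain uniquely as $E=\st^i\,0a1\,F$ with $a\in D$.
Its \emph{parent} is the short chain $\hat E:=\st^i\,\st a\st\,F$, and we call $E$ the \emph{child of index $i$} of $\hat E$.
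A chain has at most one child of each index.
If $i$ is odd, we pair the $i$th edge of $E$ with the $i$th edge of $\hat E$.
If $i$ is even, then $F$ contains a star, and we pair the $(i+1)$st edge of $E$ with the $(i+3)$rd edge of~$\hat E$.
In both cases the paired edges are parallel base edges.

Consider the $j$th edge of a short chain that starts with exactly $i_0$ stars.
It can be paired with an edge of the child of index $j-3$, of the child of index $j$, or of the parent.
The second option requires $j<i_0$, and the third requires $j\ge i_0$.
So the pairs form a graph of maximum degree at most~2 on the base edges.
This graph is bipartite, as the lengths of child and parent differ by~2.
We color its edges properly with the colors $01$ and $10$, and for a pair $\{e,e'\}$ of color $\gamma$ we take the connector $\{\gamma e,\gamma e'\}$.

The first edge of a critical chain can only be paired with an edge of the child of index~1, which requires $v_1=\eps$.
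Hence there is no conflict with~\eqref{eq:bottom}.

\medskip
\emph{Step 4: Connectors between rungs.}
We define \emph{links}, which are edges of $Q_{n-2}$ between end vertices of base edges.
Below, $a$ and $b$ denote Dyck words. The \emph{tail} of a critical chain is the sequence $\tau=(v_2,\ldots,v_{t-2})$, which is empty if $t=3$.
\begin{enumerate}[label=(L\arabic*),leftmargin=11mm]
\item Every even edge of a short chain is a link.
\item For $P\in\cP$, link the lower ends of $e_P$ and $e_P^-$.
The latter is the vertex $E_{p-2}$ of a critical chain $E$ with $v_{p-2}\ne\eps$.
\item For a critical chain $(a0b1,\eps,\tau)$, let $w=0v_2\cdots0v_{t-2}$ and $P:=a1b1M_0w\in\cP$.
Link the upper end $a1b11w$ of $e_P$ with $a1b01w$, which is the vertex $E_1$ of the critical chain $E=(a,b01,\tau)$.
\item Let $E$ be a critical chain with $(v_{i-1},v_i)=(\eps,a0b1)$, and let $E'$ arise by replacing these two valleys with $(0a1b,\eps)$.
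The vertices $E_{i-1}$ and $E'_i$ differ only in the bit between $a$ and~$b$.
Link them if $i=1$ and $b\ne\eps$.
Also link them if $i\ge2$, $v_0=0^r1^r$ for some $r\ge0$, and $v_1=\cdots=v_{i-1}=\eps$.
\end{enumerate}

Each end of an edge $e_P$ is in at most one link.
We claim that each vertex $E_j$ of a critical chain is in at most one link from (L2)--(L4).
If $v_j\ne\eps$, the only candidates are one link (L2) if $j$ is even, and one link (L3) if $j=1$.
If $v_j=\eps$, the only candidates are one link (L4) with $i=j+1$ and one with $i=j$.
Suppose that both are present, so $j\ge1$.
The first forces $v_0=0^r1^r$ and $v_1=\cdots=v_j=\eps$.
The second forces $v_{j-1}\ne\eps$, hence $j=1$ and $v_0=0a1b$ with $b\ne\eps$.
This contradicts $v_0=0^r1^r$, which proves the claim.

As the links (L1) form a matching, all links together form a bipartite graph of maximum degree at most~2.
We color its edges properly with two colors.
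For a link $(y,y')$ we take the connector $\{\st0y,\st0y'\}$ or $\{0\st y,0\st y'\}$, according to its color.
Then no rung is used twice.

\medskip
\emph{Step 5: Connectivity.}
By (L1), the cycles $Z(e)$ that belong to one short chain are in the same component, so we may speak of the component of a chain.
By (L2) and Steps 2 and~3, every component contains a critical chain.
It remains to show that all critical chains are in one component.

Fix a tail $\tau$, and with it the total length $2r$ of $v_0$ and $v_1$.
We first show that all chains with this tail are in one component.
For $r=0$ there is only one such chain, so let $r\ge1$.
For $b\in D$, let $X_b$ be the set of chains with tail $\tau$ in which $v_1=a0b1$ for some $a\in D$.
The second connector in~\eqref{eq:bottom} joins all chains of $X_b$ to the same cycle~(D).
Each of the remaining chains has the form $(a0b1,\eps,\tau)$.
Its first edge is $e_P^-$ for the block $P$ in (L3), so (L2) and (L3) join it, via $Z(e_P)$, to the chain $(a,b01,\tau)\in X_\eps$.
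If $b\ne\eps$ and $X_b$ is nonempty, then $X_b$ contains a chain $(\eps,a0b1,\tau)$, which (L4) joins to $(0a1b,\eps,\tau)$.
Thus all chains with tail $\tau$ are in the component of~$X_\eps$.

If $\tau$ has a nonempty valley, let $v_i$ be the first one.
Then (L4) joins the chain $(0^r1^r,\eps,\tau)$ to a chain with a smaller value of $\sum_{j\ge2}j|v_j|$, where $|v_j|$ is the length of $v_j$.
By induction on this sum, every critical chain is in the component of the chains whose tail has only empty valleys.
Hence $K$ has a Hamilton cycle.

Finally, $E^\circ$ has neither a parent nor a child, and its valley $v_1$ is empty.
So no connector uses an edge $01e$ with $e$ on $E^\circ$.
The only link from (L2)--(L4) that meets $E^\circ$ is a link (L2) at $E^\circ_0$, and this vertex is in no link~(L1).
Therefore at each vertex of $E^\circ$ at least one rung is retained.
\end{proof}

\subsection{Lifting paths from $G'$ to $G$}

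\begin{lemma}
\label{lem:lift}
For any vertices $x\ne y$ of $G$ there are vertices $x'\ne z'$ of $G'$ with the following property.
If $G'$ has an $x'$--$z'$ path of length $\lambda'$, then $G$ has an $x$--$y$ path of length $v(G)-v(G')+\lambda'$.
Moreover, if $x$ and $y$ are not complementary, then neither are $x'$ and $z'$.
\end{lemma}

\begin{proof}
After complementing all bits and swapping $x$ and $y$ if necessary, we have $h(x)\ge1$ and $h(x)\ge h(y)$.
Then $x$ has at least three 1s, and $y$ has a 0 in at least one of these positions.
We permute coordinates so that $x=11x'$ and $y=01y'$ if $x$ and $y$ have a common 1, and so that $x=11x'$ and $y=00y'$ otherwise.
As $-1\le h(x')\le t-2$, the vertex $x'$ is in~$G'$.

It suffices to find a suitable $z'$ in $G'$ and a Hamilton cycle of $K$ on which $y$ is adjacent to $01z'$ or to $10z'$.
Indeed, deleting this edge gives a Hamilton path of $K$ that starts at $y$.
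We continue it to $11z'$, and from there inside $11G'$ to~$x$.
We will use that $K$ is invariant under permutations of the last $n-2$ coordinates.

Suppose that $y=00y'$.
As $x$ and $y$ have no common 1, we have $h(y)\le-1$, so $y'$ is in $G'$.
Also $y'\ne x'$, because $x'$ contains a~1.
We may assume that $y'$ lies on $E^\circ$, and Lemma~\ref{lem:K} allows us to take $z':=y'$.
The vertices $x'$ and $z'$ are complementary only if $x$ and $y$ are.

Now suppose that $y=01y'$.
If $|h(y')|\le t-2$, we may assume that $y'$ lies on $E^\circ$, and Lemma~\ref{lem:K} provides a cycle edge from $y$ to some $01z'$ with $z'$ in~$G'$.
If $|h(y')|=t$, then only one of $00y'$ and $11y'$ is in $G$, so every Hamilton cycle of $K$ has such an edge.
By permuting coordinates while fixing $y'$, we can replace $z'$ by any neighbor of $y'$ on the same level as $z'$.
There are at least $k+1\ge2$ of these.
Since $n-2$ is odd, at most one of $x'$ and its complement lies on that level, so we can avoid both.
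\end{proof}

\section{Proofs of Theorems~\ref{thm:path} and~\ref{thm:enum}}
\label{sec:proofs}

\subsection{Paths of all lengths}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
We have seen that the length of any path is feasible, and that there is no path in case~(i).
Case~(ii) is treated among the base cases below.
We construct the paths by induction on $n$.
Let $G:=Q_{n,[k,l]}$ with $k+l\le n$, and put $N:=v(G)$.

\emph{Base cases.}
The theorem is immediate for the stars $Q_{n,[0,1]}$, the 4-cycle $Q_2$ and the 6-cycle $Q_{3,[1,2]}$.
For $n\ge4$, the graph $Q_{n,[1,2]}$ is the complete graph on $\{1,\ldots,n\}$ with each edge subdivided.
View $x$ and $y$ as sets.
An $x$--$y$ path with $a$ vertices on level 1 corresponds to a path with $a$ vertices in the complete graph that starts in $x$, ends in $y$, and uses neither $x$ nor $y$ as an edge.
The largest feasible length corresponds to $a=n$, and $a=1$ occurs only for shortest paths.
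Up to symmetry, the following table covers all other cases.
\[
\begin{array}{ll|l|l|l}
x & y & a=2 & a=3 & 4\le a\le n\\ \hline
\{1\} & \{2\} & 1,2 & 1,3,2 & 1,3,4,\ldots,a,2\\
\{1\} & \{1,2\} & \text{exception (i)} & 1,3,2 & 1,3,4,\ldots,a,2\\
\{1\} & \{2,3\} & 1,2 & 1,4,2 & 1,3,4,\ldots,a,2\\
\{1,3\} & \{2,3\} & 1,2 & 1,4,2 & 3,4,\ldots,a,1,2\\
\{1,3\} & \{2,4\} & 1,2 & 1,5,2\ \ (n\ge5) & 3,4,\ldots,a,1,2
\end{array}
\]
In the last row with $n=4$, the permitted edges form a 4-cycle with classes $x$ and $y$, so $a=3$ is impossible.
This is exception~(ii).

\emph{Joining paths in the two halves.}
In all remaining cases Lemma~\ref{lem:split} applies.
We join an $x'$--$z$ path in $G_0$ and a $z$--$y'$ path in $G_1$ by the edge $(z0,z1)$.

If $l-k\ge2$, each half has at least three levels or is a star.
By induction, all feasible lengths are then available in both halves.

If $l=k+1$, then $k\ge2$ and $n\ge5$.
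By Lemma~\ref{lem:split}(b), exception~(ii) does not arise in the halves, and exception~(i) arises in at most one of them.
Both classes of each half have at least four vertices, so the largest feasible lengths are at least~6.
In particular, in a half with $d_i=2$ the lengths $2,4,\ldots$ are all available. A missing length 3 in the other half therefore causes no gap among the sums.

In both cases we obtain every length of the correct parity from $d_0+d_1+1$ to $N-1-\mu_0-\mu_1$.
By Lemma~\ref{lem:split}(a), the only smaller length that may be required is $d(x,y)$, which is attained by a shortest path.
If $G$ is not central, we are done by Lemma~\ref{lem:split}(c).

\emph{Central graphs with two levels.}
Here $G=M_m$ with $m\ge2$ and $\Delta=\Cat_m$.
By Lemma~\ref{lem:split}(d), each remaining length corresponds to omitting at most $\mu_0+\mu_1-2\le2\Cat_m-3$ vertices.
These lengths are provided by Lemma~\ref{lem:middle}.

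\emph{Central graphs with at least four levels.}
By Lemma~\ref{lem:split}(d), each remaining feasible length satisfies $N-2\Delta\le\lambda\le N-1$.
Take $x'$ and $z'$ from Lemma~\ref{lem:lift}.
It suffices to find an $x'$--$z'$ path of length $\lambda':=\lambda-N+v(G')$ in~$G'$.
Lifting a shortest path shows that $\lambda'\equiv d(x',z')\pmod2$.
Moreover $\lambda'\le v(G')-1$.
As $G'$ contains two levels of size $\binom{n-2}{k}$, we have
\[
\lambda'\ge v(G')-2\Delta\ge2\left[\binom{n-2}{k}-\binom{n-2}{k-1}+\binom{n-2}{k-2}\right]\ge2(n-3).
\]
For the last inequality, recall that $n\ge2k+3$.
The bracket equals $n-3$ for $k=1$, it equals $(n-2)(n-5)/2+1$ for $k=2$, and it is at least $\binom{n-2}{k-2}\ge n-2$ for $k\ge3$.

Thus $\lambda'\ge4$ and $\lambda'\ge n-2\ge d(x',z')$.
Since $\delta(G')=0$, the length $\lambda'$ is feasible in $G'$, and exception~(i) does not apply.
By induction the required path exists, unless $G'$ is the 6-cycle, $\lambda'=5$, and $x'$ and $z'$ are complementary.

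In this last case $G=Q_{5,[1,4]}$, the vertices $x$ and $y$ are complementary, and we need a Hamilton path.
Say that $x$ has odd weight.
After permuting coordinates we have $x=x''0$ and $y=y''1$, where both $x''$ and $y''$ have odd weight.
Let $z$ be a third bitstring of length 4 with odd weight.
Each of the halves $Q_{4,[1,4]}$ and $Q_{4,[0,3]}$ has eight vertices of odd weight and seven of even weight.
By induction they have Hamilton paths from $x''$ to $z$ and from $z$ to $y''$, respectively.
Joining these paths completes the proof.
\end{proof}

\subsection{Tight enumerations}

\begin{proof}[Proof of Theorem~\ref{thm:enum}]
Let $G:=Q_{n,[k,l]}$ with $k+l\le n$, and suppose first that $\delta(G)=0$.
If $x$ and $y$ are in different classes, a tight enumeration is the same as a Hamilton path.
By Theorem~\ref{thm:path}, it exists except for opposite vertices of the 6-cycle.

If $x$ and $y$ are in the same class, then $\mu_G(x,y)=1$.
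Let $z$ be the neighbor of $y$ on a shortest path to $x$.
As $d(x,z)<n$, Theorem~\ref{thm:path} gives a Hamilton path $(x,\ldots,y^-,y,\ldots,z)$.
Reversing the part from $y$ to $z$ yields the listing $(x,\ldots,y^-,z,\ldots,y)$.
Since $y^-$ and $z$ are distinct neighbors of $y$, the step between them flips two bits.
All other steps flip one bit, so the enumeration is tight.

For $\delta(G)>0$ we use induction on $n$.
If $G$ is a star, every listing from $x$ to $y$ is tight.
Otherwise Lemma~\ref{lem:split} applies, and $G$ is not central.
A half can be the 6-cycle only if $n=4$ and $l=k+1$, and then $d_0,d_1\le2$ by Lemma~\ref{lem:split}(b).
So $G_0$ has a tight enumeration from $x'$ to $z$, and $G_1$ has one from $z$ to $y'$.
Joining them by the edge $(z0,z1)$ gives a listing of $G$ from $x$ to~$y$.
By Lemma~\ref{lem:split}(c), the number of bits it flips is
\[
(v(G_0)-1+\mu_0)+1+(v(G_1)-1+\mu_1)=v(G)-1+\mu_G(x,y).\qedhere
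\]
\end{proof}

\begin{thebibliography}{GJM+22}

\bibitem[Als13]{Als}
B.~Alspach. Johnson graphs are Hamilton-connected. \emph{Ars Math. Contemp.} 6:21--23, 2013.

\bibitem[BP82]{BP}
V.~Batagelj and T.~Pisanski. Hamiltonian cycles in the Cartesian product of a tree and a cycle. \emph{Discrete Math.} 38:311--312, 1982.

\bibitem[GJM+22]{four}
P.~Gregor, S.~J\"ager, T.~M\"utze, J.~Sawada, and K.~Wille. Gray codes and symmetric chains. \emph{J. Combin. Theory Ser.~B} 153:31--60, 2022.

\bibitem[GK76]{GK}
C.~Greene and D.~J.~Kleitman. Strong versions of Sperner's theorem. \emph{J. Combin. Theory Ser.~A} 20:80--88, 1976.

\bibitem[GKS04]{GKS}
J.~Griggs, C.~E.~Killian, and C.~D.~Savage. Venn diagrams and symmetric chain decompositions in the Boolean lattice. \emph{Electron. J. Combin.} 11:R2, 2004.

\bibitem[GM18]{GM}
P.~Gregor and T.~M\"utze. Trimming and gluing Gray codes. \emph{Theoret. Comput. Sci.} 714:74--95, 2018. arXiv:1607.08806.

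\bibitem[GMM23a]{star}
P.~Gregor, A.~Merino, and T.~M\"utze. Star transposition Gray codes for multiset permutations. \emph{J. Graph Theory} 103:212--270, 2023. arXiv:2108.07465.

\bibitem[GMM23b]{central}
P.~Gregor, O.~Mi\v{c}ka, and T.~M\"utze. On the central levels problem. \emph{J. Combin. Theory Ser.~B} 160:163--205, 2023. arXiv:1912.01566.

\bibitem[G\v{S}10]{GS}
P.~Gregor and R.~\v{S}krekovski. On generalized middle-level problem. \emph{Inform. Sci.} 180:2448--2457, 2010.

\bibitem[LTTH03]{LTTH}
T.-K.~Li, C.-H.~Tsai, J.~J.~M.~Tan, and L.-H.~Hsu. Bipanconnectivity and edge-fault-tolerant bipancyclicity of hypercubes. \emph{Inform. Process. Lett.} 87:107--110, 2003.

\bibitem[MS17]{MS}
T.~M\"utze and P.~Su. Bipartite Kneser graphs are Hamiltonian. \emph{Combinatorica} 37:1207--1219, 2017.

\bibitem[M\"ut16]{mlc}
T.~M\"utze. Proof of the middle levels conjecture. \emph{Proc. Lond. Math. Soc.} 112:677--713, 2016.

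\bibitem[M\"ut23]{survey}
T.~M\"utze. Combinatorial Gray codes---an updated survey. \emph{Electron. J. Combin.}, Dynamic Survey DS26, 2023.

\bibitem[M\"ut24]{book}
T.~M\"utze. A book proof of the middle levels theorem. \emph{Combinatorica} 44:205--208, 2024. arXiv:2306.13019.

\end{thebibliography}

\end{document}
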